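\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Clamping weight functions for dumbbells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dumbbell theorem of Cannon, Floyd and Parry \cite{Dumb} says that
when a dumbbell is squared, all tiles in the middle of its bar become
squares of one size. We give a short, self-contained proof by a single
truncation. The proof also lowers the required distance to the balls
from $3n$ to $n$, where $n$ is the height of the bar.
\end{abstract}
\keywords{combinatorial moduli, squaring rectangles, dumbbell}
\subjclass[2020]{Primary 52C20, 52C26}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{quadrilateral} is a closed planar disk whose boundary has been
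cut into four arcs, named in clockwise order the \emph{top},
\emph{right}, \emph{bottom} and \emph{left edges}. Suppose that a
quadrilateral is tiled by finitely many smaller disks. Schramm
\cite{S} and Cannon, Floyd and Parry \cite{Magnus} showed that the
tiles can be traded for squares, some possibly degenerate, which fill
a rectangle and keep essentially the same pattern of contacts. The
side lengths of these squares form the \emph{fat flow optimal weight
function}. It solves a finite extremal problem, which we recall in
Section~\ref{sec:examples}.

This result is a finite analogue of the Riemann mapping theorem, but
Schramm \cite{S} observed that the squarings need not approach the
Riemann mapping under subdivision. (Squarings which come from
electrical networks behave differently; see Georgakopoulos and
Panagiotis \cite{GP}.) In \cite{Dumb} Cannon, Floyd and Parry found a
strong form of this failure: in the middle of a long corridor the
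optimal weights are exactly constant, whatever is attached at the
ends. Our aim is to prove their theorem simply.

Following \cite{Dumb}, we call a quadrilateral $D$ a \emph{dumbbell}
if it is a subcomplex of the square tiling of the plane and is the
union of three subcomplexes, the \emph{left ball}, the \emph{bar} and
the \emph{right ball}, arranged as follows. The bar is a rectangle
with $n\ge1$ rows and at least $6n$ columns of tiles, and $n$ is the
\emph{bar height}. Each ball either is empty or meets the bar in a
connected subcomplex of the corresponding vertical side of the bar. We
spell out two conventions which are implicit in \cite{Dumb}. The top
and bottom of the bar lie in the top and bottom edges of $D$,
respectively. If the left or right ball is empty, then that side of
the bar is the left or right edge of $D$.

The \emph{skinny path distance} between two subsets of $D$ is the
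least $k$ such that some $k+1$ tiles, each intersecting the next, lead
from one subset to the other. A weight function $\rho$ of height
$H_\rho$ is \emph{virtually bar uniform} if it takes the value
$H_\rho/n$ on every tile of the bar at skinny path distance $3n$ or
more from each nonempty ball.

\medskip\noindent\textbf{Dumbbell Theorem} \cite{Dumb}\textbf{.} If
$D$ is a dumbbell and $\rho$ is a fat flow optimal weight function for
$D$, then $\rho$ is virtually bar uniform.
\medskip

It is deduced in \cite{Dumb} that, under repeated binary subdivision,
the optimal weight functions of a dumbbell can converge to the weight
function of a Riemann mapping only if the dumbbell is a rectangle. We
obtain the dumbbell theorem, with $n$ in place of $3n$, from the
following sharper statement.

\medskip\noindent\textbf{Column Theorem.} Let $D$ be a dumbbell with
bar height $n$, and let $\rho$ be a fat flow optimal weight function
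for $D$. Let $C$ be a column of the bar such that at least $n-1$
columns of the bar lie between $C$ and each nonempty ball. Then
$\rho(t)=H_\rho/n$ for every tile $t$ of $C$.
\medskip

The proof runs as follows. Scale $\rho$ to have height $n$. Measuring
distance from the top of $D$ attaches a subinterval of $[0,n]$ to each
tile. If the weights were uniform, a tile in row $i$ of the bar would
receive $[i-1,i]$. In the columns at distance $r$ from $C$ we
\emph{clamp} each endpoint, moving it just enough to bring it within
$r$ of its uniform position. This makes $C$ uniform and changes
nothing once $r\ge n-1$. It does not lower the height, and the
identity~\eqref{eq:area} shows that it does not raise the area. Since
the optimal weight function is unique, $C$ was uniform already.

The only earlier proof we know of is the one in \cite{Dumb}, and we
take from it the plan of building a competitor inside the bar and
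appealing to uniqueness. There the competitor is built one column at a
time by iterating a minimization problem, the skinny cut function. The
main labor is an estimate for the resulting decay of area
\cite[Theorems 5.6 and 5.7]{Dumb}. Clamping replaces both the
iteration and the estimate, and we do not need to write $\rho$ as a
sum of skinny cuts. Our intervals come from the way squares are
positioned in \cite{S} and \cite{Magnus}, and they play the role of
the compatible partitions in \cite[Section 5]{Dumb}. For a column whose
intervals do not overlap, \eqref{eq:area} is the computation in
\cite[Lemma 3.1]{Dumb}. Truncation between barriers is a classical
device in the calculus of variations, as is the principle that
contractions do not increase energy (see Beurling and Deny \cite{BD}).
No result of these papers is assumed below.

Section~\ref{sec:examples} contains the definitions and two examples.
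Section~\ref{sec:intervals} proves two standard facts about weight
functions, and Section~\ref{sec:clamp} contains the new step. The
theorems follow in Section~\ref{sec:proof}, and
Section~\ref{sec:notes} collects some remarks.

\section{Examples}\label{sec:examples}

We first fix terminology for a dumbbell $D$. Two tiles are
\emph{neighbors} if they share a side. A \emph{top tile} is one whose
boundary shares a nondegenerate segment with the top edge of $D$, and
\emph{bottom tiles} are defined likewise. A \emph{fat flow} is a
sequence of tiles, each a neighbor of the next, which starts at a top
tile and ends at a bottom tile.

A \emph{weight function} $\rho$ assigns nonnegative numbers, not all
$0$, to the tiles. The \emph{length} of a sequence of tiles is the sum
of their weights. The \emph{height} $H_\rho$ is the least length of a
fat flow, and the \emph{area} is $A_\rho=\sum_t\rho(t)^2$. We call
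$\rho$ \emph{fat flow optimal}, or just \emph{optimal}, if it
maximizes $H_\rho^2/A_\rho$. Optimality is unaffected by scaling, and
it implies that $H_\rho>0$.

In \cite{Dumb} the height is defined using paths from the top edge to
the bottom edge, a path being charged for every tile it meets. This
gives the same number. Indeed, since $D$ is a disk, the tiles
containing any one point are connected through shared sides, so the
tiles met by such a path include a fat flow. Conversely, every fat
flow can be followed by such a path which meets no other tile.

\begin{ex}\label{ex:end}
Take a bar with $2$ rows and $12$ columns, and let $t_1$ and $t_2$ be
the upper and lower tiles of its first column. Let the right ball be
empty. Let the left ball consist of the tile $s$ to the left of $t_1$
and the tile $s'$ above $s$, and let the left edge of $D$ be the top
side of $s'$. Then $(s')$, $(t_1,s)$ and the columns of the bar are fat
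flows, and every fat flow contains one of these. So the optimal weight
function of height $6$ is $6$ on $s'$ and $3$ on all columns but the
first. Minimizing $x^2+2(6-x)^2$ gives the remaining values
$\rho(t_1)=4$ and $\rho(s)=\rho(t_2)=2$. Thus for $n=2$ the number
$n-1$ in the column theorem cannot be lowered.
\end{ex}

\begin{ex}
Let $n=4$, let both balls be empty, and put weight $4$ on the top row
and $0$ elsewhere. The construction of Section~\ref{sec:clamp} has the
following effect on the seven columns centered at $C$.
\[
\begin{matrix}
4&4&4&4&4&4&4\\ 0&0&0&0&0&0&0\\ 0&0&0&0&0&0&0\\ 0&0&0&0&0&0&0
\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}
4&3&2&1&2&3&4\\ 0&1&1&1&1&1&0\\ 0&0&1&1&1&0&0\\ 0&0&0&1&0&0&0
\end{matrix}
\]
The height is still $4$, no column has gained area, and $C$ has become
uniform.
\end{ex}

\section{Weight functions which come from intervals}
\label{sec:intervals}

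In this section we translate the condition on height into conditions
on neighboring tiles, and we record the uniqueness of optimal weight
functions.

Let $h>0$. An \emph{interval system of height $h$} is a pair $(a,b)$
of functions from the tiles of $D$ to $[0,h]$ such that
\begin{enumerate}
\item $a(t)=0$ for every top tile $t$, and $b(t)=h$ for every bottom
tile $t$;
\item $a(t)\le b(s)$ whenever $s$ and $t$ are equal or are neighbors.
\end{enumerate}
Condition (2) says that each $[a(t),b(t)]$ is a nonempty interval and
that the intervals of neighbors intersect.

\begin{lemma}\label{lemma:intervals}
If $(a,b)$ is an interval system of height $h$, then $b-a$ is a weight
function of height at least $h$. If $\rho$ is a weight function of
height $h$, then there is an interval system $(a,b)$ of height $h$
with $b-a\le\rho$.
\end{lemma}

\begin{proof}
The intervals along a fat flow have a connected union containing $0$
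and $h$, so their lengths add up to at least $h$. This is the first
assertion.

For the second, let $\ell(t)$ be the least $\rho$-length of a sequence
of successive neighbors which starts at a top tile and ends at $t$.
Then $\ell\ge\rho$, with equality on top tiles, and $\ell\ge h$ on
bottom tiles. Also $\ell(t)-\rho(t)\le\ell(s)$ if $s$ and $t$ are equal
or are neighbors. So we may take $a=\min\{\ell-\rho,h\}$ and
$b=\min\{\ell,h\}$.
\end{proof}

\begin{lemma}\label{lemma:unique}
If $\rho$ is optimal and $\sigma$ is a weight function with
$H_\sigma\ge H_\rho$ and $A_\sigma\le A_\rho$, then $\sigma=\rho$.
\end{lemma}

\begin{proof}
The average $\tau=(\rho+\sigma)/2$ has height at least $H_\rho$. By
optimality,
\[
A_\rho\le A_\tau
=\tfrac12(A_\rho+A_\sigma)-\tfrac14\sum_t\bigl(\rho(t)-\sigma(t)\bigr)^2
\le A_\rho-\tfrac14\sum_t\bigl(\rho(t)-\sigma(t)\bigr)^2 .\qedhere
\]
\end{proof}

\section{The clamping function}\label{sec:clamp}

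Let $D$, $n$ and $C$ be as in the column theorem, and let $(a,b)$ be
an interval system of height $n$. Number the rows of the bar
$1,\dotsc,n$ from the top. Number its columns by consecutive integers
so that $C$ is column $0$, and write $T_{ij}$ for the tile in row $i$
and column $j$.

The \emph{clamping function} is
\[
m(u,x,v)=\max\{u,\min\{x,v\}\}.
\]
It is nondecreasing in each of its three variables. For $u\le v$ the
map $x\mapsto m(u,x,v)$ sends $x$ to the nearest point of $[u,v]$, and
it does not increase distances. We put $a'=a$ and $b'=b$ outside the
bar, and for $t=T_{ij}$ we put
\begin{equation}\label{eq:clamp}
\begin{aligned}
a'(t)&=m\bigl(i-1-|j|,\ a(t),\ i-1+|j|\bigr),\\
b'(t)&=m\bigl(i-|j|,\ b(t),\ i+|j|\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:system}
The pair $(a',b')$ is an interval system of height $n$.
\end{lemma}

\begin{proof}
Let $t=T_{ij}$. Clamping moves $a(t)$ toward $i-1$ and $b(t)$ toward
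$i$, so the new values lie in $[0,n]$. If $i=1$, then
$a'(t)=a(t)=0$, and if $i=n$, then $b'(t)=b(t)=n$. In all other cases
an endpoint is moved toward one of the points $1,\dotsc,n-1$, and each
of these is within $n-1$ of every point of $[0,n]$. Hence nothing
changes if $|j|\ge n-1$.

By the choice of $C$, an end column of the bar next to a nonempty ball
has $|j|\ge n-1$. So a tile $T_{ij}$ whose interval changes is not in
such a column. It follows that all its neighbors lie in the bar, that
it is a top tile only if $i=1$, and that it is a bottom tile only if
$i=n$. This gives condition (1). It also leaves condition (2) to be
checked only for tiles $t=T_{ij}$ and $s=T_{kl}$ of the bar with
$|i-k|+|j-l|\le1$. For these we have
\[
i-1-|j|\le k-|l|,\qquad a(t)\le b(s),\qquad i-1+|j|\le k+|l| .
\]
Since $m$ is nondecreasing in each variable, $a'(t)\le b'(s)$.
\end{proof}

\begin{lemma}\label{lemma:area}
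We have $A_{b'-a'}\le A_{b-a}$.
\end{lemma}

\begin{proof}
It is enough to compare areas in one column $j$ of the bar. Let
\[
x_i=a(T_{ij})-(i-1)\quad\text{and}\quad y_i=b(T_{ij})-i
\]
be the displacements of the endpoints from their uniform positions.
Condition (1) gives $x_1=y_n=0$, and condition (2) gives
$x_{i+1}\le y_i$. Hence
$\sum_{i=1}^n(y_i-x_i)=\sum_{i=1}^{n-1}|y_i-x_{i+1}|$, and the area of
the column is
\begin{equation}\label{eq:area}
\sum_{i=1}^n(1+y_i-x_i)^2
=n+2\sum_{i=1}^{n-1}|y_i-x_{i+1}|+\sum_{i=1}^n|y_i-x_i|^2 .
\end{equation}
By Lemma~\ref{lemma:system} the same formula holds for $(a',b')$. By
\eqref{eq:clamp}, the displacements for $(a',b')$ are the images of
the $x_i$ and $y_i$ under the single map $x\mapsto m(-|j|,x,|j|)$.
This map does not increase distances, so no term on the right side of
\eqref{eq:area} increases.
\end{proof}

\section{The proof of the dumbbell theorem}\label{sec:proof}

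We begin with the column theorem. Scale $\rho$ so that $H_\rho=n$.
Lemma~\ref{lemma:intervals} provides an interval system $(a,b)$ of
height $n$ with $b-a\le\rho$. Define $(a',b')$ by \eqref{eq:clamp},
and let $\sigma=b'-a'$. Then $H_\sigma\ge n$ by
Lemmas~\ref{lemma:system} and \ref{lemma:intervals}, and
$A_\sigma\le A_{b-a}\le A_\rho$ by Lemma~\ref{lemma:area}. So
$\rho=\sigma$ by Lemma~\ref{lemma:unique}. On $C$ we have $j=0$, and
\eqref{eq:clamp} reads $a'(T_{i0})=i-1$ and $b'(T_{i0})=i$. Therefore
$\rho(T_{i0})=1=H_\rho/n$ for every $i$, as required.

For the dumbbell theorem, let $t$ be a tile of the bar, and suppose
that fewer than $n-1$ columns lie between the column of $t$ and some
nonempty ball. That ball meets a tile $s$ in the adjacent end column
of the bar. The row numbers of $s$ and $t$ differ by at most $n-1$,
and so do their column numbers. Using diagonal steps we can join $t$
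to $s$ by a chain of at most $n$ tiles, so the skinny path distance
from $t$ to the ball is less than $n$. Consequently the column theorem
applies to the column of every tile of the bar at distance at least
$n$ from each nonempty ball. This includes every tile at distance at
least $3n$, so $\rho$ is virtually bar uniform. \qed

\section{Notes}\label{sec:notes}

The remarks in this section are not needed for the proof.

We never used that the bar has at least $6n$ columns. Our convention
on empty balls was used only to allow $C$ to be near such an end. If
the boundary of $D$ is labeled in some other way at that end, the same
proof applies as long as $n-1$ columns lie between $C$ and the end.

The number $n-1$ also appears in \cite[Section 7]{Dumb}, where it is
stated without proof that $n-1$ iterations of the skinny cut function
make any column uniform. It is stated there too that, for some
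$\epsilon>0$, the constant $3n$ in \cite[Theorem 5.7]{Dumb} cannot be
brought below $(1+\epsilon)n$. That limitation concerns the area
estimate, which we neither use nor reprove, and not the dumbbell
theorem itself. Example~\ref{ex:end} shows that $n-1$ is best possible
in the column theorem when $n=2$. We have not determined the best
value for larger $n$.

Both theorems remain true if, for some $p$ with $1<p<\infty$, optimal
is taken to mean maximizing $H_\rho^p/\sum_t\rho(t)^p$.
Lemma~\ref{lemma:unique} then holds by strict convexity. For
Lemma~\ref{lemma:area}, write $(1+z)^p=1+pz+g(z)$, where $g$ decreases
on $[-1,0]$ and increases on $[0,\infty)$. The right side of
\eqref{eq:area} becomes
\[
n+p\sum_{i=1}^{n-1}|y_i-x_{i+1}|+\sum_{i=1}^n g(y_i-x_i).
\]
Clamping replaces each difference by a number between it and $0$, so
again no term increases.

\end{document}
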